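\documentclass[reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\Fano}{Fano}
\DeclareMathOperator{\tr}{tr}

\title[Universality of current fluctuations on networks]{Universality of current fluctuations via level-two large deviations: The exclusion process on arbitrary networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the current of the symmetric exclusion process on a finite network joining two reservoirs. Akkermans, Bodineau, Derrida and Shpielberg (EPL 103, 20001, 2013) predicted that on a large domain its scaled cumulant generating function $\Psi$ equals the effective conductance $\mc C$ times a universal function $\Phi$. Their numerical results supported this on squares but not on cubes.

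We prove the prediction and determine exactly when it holds. On every network,
$$
c\,\delta^2\le \Psi/\mc C-\Phi\le K\delta ,
$$
where $\delta$ is the mean voltage drop across an edge, weighted by dissipated power, and $c,K$ do not depend on the network. Hence the universal law holds if and only if $\delta\to0$, and this happens if and only if the Fano factor tends to $1/3$. For boxes with point contacts the law holds only in dimensions one and two, while with growing contacts it holds in every dimension. We also obtain the law for the current into a single reservoir on $\bb Z^2$ and on other marginally recurrent graphs. In the proof, as in work of Choi (arXiv:2405.10631), one tilt, built from the solution of a linear equation, bounds a level-two large deviation functional from both sides.
\end{abstract}

\maketitle

\section{Introduction}

A conductor placed between two particle reservoirs carries a current. By Ohm's law, the mean current depends on the conductor only through its effective conductance $\mc C$. For the symmetric exclusion process on a large conductor, the same is expected of all the fluctuations of the current. If $Q_t$ is the net number of particles supplied by the first reservoir up to time $t$, the prediction reads
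\begin{equation}\label{prediction}
\lim_{t\to\infty}\frac1t\log \bb E\big[e^{\lambda Q_t}\big]\approx \mc C\,\arsinh^2\sqrt\omega ,
\end{equation}
where $\omega$ is an explicit function of $\lambda$ and the two reservoir densities.

Derrida, Dou\c{c}ot and Roche \cite{DDR} conjectured \eqref{prediction} for a long segment after computing four cumulants. Bodineau and Derrida \cite{BD} derived it from an additivity principle. Bertini et al.\ \cite{BDGJL} justified that principle within macroscopic fluctuation theory, where the size is sent to infinity before the time. On the segment an exact solution is also available \cite{GLMV}. The same function governs shot noise in disordered metals \cite{LLY}, where it comes from Dorokhov's bimodal law \cite{Dor} and is independent of the shape of the sample \cite{Naz}.

Akkermans, Bodineau, Derrida and Shpielberg \cite{ABDS} used macroscopic fluctuation theory to predict \eqref{prediction} on arbitrary large domains in any dimension. They found numerical agreement on squares and a discrepancy on cubes, and argued that larger contacts should remove it. Simulations on fractals \cite{GTB} also gave the variance predicted by \eqref{prediction}. This raises the problem of proving \eqref{prediction} and of finding the graphs on which it holds. To our knowledge it has remained open. The closest rigorous results concern particular lattices: the exchange of the two limits for weakly asymmetric exclusion on tori \cite{BGL}, and occupation time large deviations on $\bb Z^2$ \cite{CLL}. Recent work on exclusion processes on general graphs \cite{Sal,SS,HKS} concerns mixing times and spectra.

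We solve the problem for all finite networks, with no assumption on their geometry, degrees or conductances. The next two subsections describe the method.

\subsection*{Level-two large deviation}

Let $\mc L$ be an irreducible matrix with nonnegative off-diagonal entries, indexed by a finite set $\Omega$. For a probability measure $\mu$ on $\Omega$, put
\begin{equation}\label{leveltwo}
\mc I(\mu)=\sup_{f>0}\int_\Omega-\frac{\mc Lf}{f}\,d\mu .
\end{equation}
When $\mc L$ is a Markov generator, $\mc I$ is the rate function of the empirical measure. In general, $-\min\mc I$ is the principal eigenvalue of $\mc L$ \cite{DV}. The left side of \eqref{prediction} is such an eigenvalue. Our task is therefore to find the minimum of \eqref{leveltwo} to precision $o(\mc C)$.

\subsection*{Current fluctuations and level-two large deviations}

Asymptotics of functionals like \eqref{leveltwo} are expressed by $\Gamma$-convergence. Recall that $J_N$ $\Gamma$-converges to $J$ if $\liminf J_N(q_N)\ge J(q)$ whenever $q_N\to q$, and if every $q$ has a recovery sequence $q_N\to q$ with $\limsup J_N(q_N)\le J(q)$. Such limits have been computed for many metastable systems; see \cite{DM,Choi,LM,KS} and the references there.

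We state our bounds in this language following Choi \cite{Choi}, whose argument resembles ours and builds on the resolvent approach of \cite{LMS}. In \cite[Section 4]{Choi}, the solution of a linear equation is used twice. As a test function in \eqref{leveltwo}, it gives the $\Gamma$-liminf inequality. As a tilt of the dynamics, it produces the recovery sequence. In \cite[Section 9]{Choi}, the remaining error is controlled by deleting edges of the underlying graph until the problem becomes one-dimensional.

Here the linear equation is the Dirichlet problem for the voltage, or its resolvent version on an infinite graph. The tilt is a product function of the voltage, and the one-dimensional problems are posed on the lines of the electric current. These lines have arbitrarily irregular resistances. The main new estimate, Lemma \ref{line}, controls the correlations along such a line uniformly in the resistances.

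Several other ingredients are known. The reduction to the parameter $\omega$ is from \cite{DDR,DG}, and its derivation by rotating spins is from \cite{LIW}. The decomposition of a flow into random paths is classical \cite{LP}. The integration by parts in Lemma \ref{line} is that of Jara and Menezes \cite{JM}, and the lemma plays the role of their main estimate. The representation of a current by independent Bernoulli variables comes from \cite{BBL,VR}.

Section \ref{results} states the results for the exclusion process, and Section \ref{framework} states the bounds on \eqref{leveltwo}. These bounds are proved in Sections \ref{limsup} and \ref{liminf}. Sections \ref{proofmain}--\ref{proofexamples} deduce the results of Section \ref{results}.

\section{Main Results for the Exclusion Process}\label{results}

\subsection{Exclusion process with two reservoirs}

A \emph{network} consists of a finite set $V$, two further vertices $a,b$, and symmetric conductances $c_{xy}\ge0$ on $V\cup\{a,b\}$ with $c_{xx}=c_{ab}=0$. Its edges are the pairs $e=\{x,y\}$ with $c_e=c_{xy}>0$. We assume that the resulting graph is connected.

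Fix densities $\rho_a,\rho_b\in[0,1]$ and let $\Omega=\{0,1\}^V$. Each edge $e$ carries an independent Poisson clock of rate $c_e$. When $e=\{x,y\}\subset V$ rings, $\eta_x$ and $\eta_y$ are exchanged. When $e=\{x,s\}$ rings, with $s\in\{a,b\}$, the value $\eta_x$ is replaced by an independent Bernoulli variable of mean $\rho_s$. Let $Q_t$ be the net number of particles created by the edges at $a$ during $[0,t]$. For $\lambda\in\bb R$, define $\omega=\omega(\lambda)>-1$ by
\begin{equation}\label{omega}
1+\omega=\big(1+\rho_a(e^\lambda-1)\big)\big(1+\rho_b(e^{-\lambda}-1)\big).
\end{equation}

\begin{proposition}\label{exist}
There is a function $\Psi:(-1,\infty)\to\bb R$, depending only on the network, such that for all $\rho_a,\rho_b,\lambda$, all $t\ge0$ and all $\eta\in\Omega$,
$$
\big|\log\bb E_\eta[e^{\lambda Q_t}]-t\,\Psi(\omega)\big|\le|\lambda|\,|V| .
$$
\end{proposition}

Thus $\psi(\lambda)=\Psi(\omega(\lambda))$ is the scaled cumulant generating function of the current.

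\subsection{Electrical quantities}

The \emph{voltage} $h$ is the solution of
\begin{equation}\label{voltage}
h(a)=0,\qquad h(b)=1,\qquad \sum_yc_{xy}\big(h(y)-h(x)\big)=0\quad\text{for }x\in V .
\end{equation}
We write every edge as $e=(x,y)$ with $h(x)\le h(y)$, in such a way that edges at $a$ start at $a$ and edges at $b$ end at $b$. Put $\nabla_eg=g(y)-g(x)$, $\mc E(g)=\sum_ec_e(\nabla_eg)^2$ and $r_e=\nabla_eh\in[0,1]$. The effective conductance and the \emph{mean voltage drop} are
$$
\mc C=\sum_ec_er_e^2,\qquad \delta=\frac1{\mc C}\sum_ec_er_e^3 .
$$
We will use two elementary facts. If $g(a)=0$ and $g(b)=1$, then \eqref{voltage} gives
\begin{equation}\label{pyth}
\mc E(g)=\mc C+\mc E(g-h).
\end{equation}
Also, by Jensen's inequality,
\begin{equation}\label{jensen}
\sum_ec_er_e^4\ge\mc C\delta^2 .
\end{equation}

\subsection{The universal law}

Define
$$
\Phi(\omega)=\begin{cases}\arsinh^2\sqrt\omega&\text{if }\omega\ge0,\\ -\arcsin^2\sqrt{-\omega}&\text{if }-1<\omega\le0 .\end{cases}
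$$

\begin{theorem}\label{main}
For every $\omega>-1$ there is a finite constant $K(\omega)$ such that, on every network,
$$
\frac1{48}\min\big\{|\Phi(\omega)|,\Phi(\omega)^2\big\}\,\delta^2\;\le\;\frac{\Psi(\omega)}{\mc C}-\Phi(\omega)\;\le\;K(\omega)\,\delta .
$$
\end{theorem}

In particular, the universal function is a lower bound for $\Psi/\mc C$ on every network.

\subsection{Cumulants and rate functions}

For $T\in(0,1]$ let $k(\omega,T)=T^{-1}\log(1+\omega T)$, and let $k(\omega,0)=\omega$. The \emph{Fano factor} is the ratio $\psi''(0)/\psi'(0)$ for $\rho_a=1$ and $\rho_b=0$.

\begin{proposition}\label{representation}
For every network there is a unique probability measure $\tau$ on $[0,1]$ such that $\Psi(\omega)=\mc C\int k(\omega,T)\,\tau(dT)$. In particular, $\Psi$ extends analytically to $\bb C\setminus(-\infty,-1]$. Moreover,
$$
\Fano=1-\int T\,\tau(dT)\ge\frac13+\frac23\,\delta^2 .
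$$
\end{proposition}

The function $\Phi$ has the same representation, with Dorokhov's measure
$$
\tau_\infty(dT)=\frac{dT}{2\sqrt{1-T}} .
$$
Indeed, $\Phi(0)=0$, and the substitution $T=1-y^2$ gives $\int(1+\omega T)^{-1}\tau_\infty(dT)=\Phi'(\omega)$.

Now consider a sequence of networks indexed by $N$. Define
$$
J_N(q)=\sup_{\lambda}\big\{\lambda q-\psi_N(\lambda)/\mc C_N\big\},\qquad J(q)=\sup_\lambda\big\{\lambda q-\Phi(\omega(\lambda))\big\}.
$$
For fixed $N$, the function $J_N$ is the rate function of $Q_t/(t\mc C_N)$ at speed $t\mc C_N$. By Theorem \ref{main}, $J_N\le J$.

\begin{theorem}\label{equivalence}
Fix $(\rho_a,\rho_b)\notin\{(0,0),(1,1)\}$. For any sequence of networks, the following are equivalent.
\begin{enumerate}
\item $\delta_N\to0$.
\item $\Psi_N(\omega)/\mc C_N\to\Phi(\omega)$ for one value $\omega\in(-1,\infty)\setminus\{0\}$.
\item $\Psi_N/\mc C_N\to\Phi$ locally uniformly on $\bb C\setminus(-\infty,-1]$.
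\item $\tau_N$ converges weakly to $\tau_\infty$.
\item $\Fano_N\to1/3$.
\item $J_N$ $\Gamma$-converges to $J$.
\end{enumerate}
\end{theorem}

By (3), every scaled cumulant $\psi_N^{(n)}(0)/\mc C_N$ then converges to its universal value. So the variance alone decides whether the whole law is universal. Time and size may also grow together.

\begin{corollary}\label{ldp}
Suppose that $\delta_N\to0$ and $t_N\mc C_N/|V_N|\to\infty$. For arbitrary initial configurations, $Q_{t_N}/(t_N\mc C_N)$ satisfies the large deviation principle with speed $t_N\mc C_N$ and rate function $J$.
\end{corollary}

\subsection{Examples}

Given a graph with unit conductances and two disjoint, non-adjacent sets of vertices, called \emph{contacts}, we obtain a network by collapsing them to $a$ and $b$. Conductances of parallel edges are added.

\begin{proposition}\label{examples}\leavevmode
\begin{enumerate}
\item If all edges have conductance $1$, then $\delta\le\mc C$. If in addition $a$ has only one edge, then $\delta\ge\mc C^2$. In particular, for the box $\{1,\dots,N\}^d$ with $a$ and $b$ attached by single edges to opposite corners, $\delta_N\to0$ if and only if $d\le2$.
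\item Let $d\ge2$. Suppose that each of the contacts $A_N,B_N\subset\{1,\dots,N\}^d$ is a nonempty union of axis-parallel $(d-1)$-dimensional cubes of side $\ell_N$. If $\ell_N\to\infty$ and $\operatorname{dist}(A_N,B_N)\to\infty$, then $\delta_N\to0$.
\item Let $U\subset\bb R^d$ be a bounded connected Lipschitz domain, and let $A,B\subset U$ be disjoint closures of nonempty Lipschitz domains. Take the edges of $N^{-1}\bb Z^d$ contained in $U$, use the lattice points of $A$ and $B$ as contacts, and discard the components that meet neither. Then $\delta_N\to0$.
\end{enumerate}
\end{proposition}

Part (1) explains the difference between squares and cubes seen in \cite{ABDS}, and part (2) confirms the remedy proposed there. Part (1) also covers all graphs of diverging resistance, such as Sierpi\'nski gasket graphs with contacts at two corners. On a segment with $N$ edges, $\delta=1/N$ and $\Fano=\frac13+\frac1{3N}$ by \cite{DDR}, so corrections of first order in $\delta$ do occur.

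\subsection{Infinite graphs}

Let $G$ be an infinite connected graph with bounded degrees and unit conductances. One vertex $a$ acts as a reservoir of density $\rho_a$. There is no second reservoir. Instead, the other sites start from independent Bernoulli variables of mean $\rho_b$. For $s>0$, put
$$
\mc C(s)=\inf\Big\{\mc E(u)+s\sum_{x\ne a}u(x)^2:\ u(a)=1\Big\}.
$$
If $\Delta$ is the graph Laplacian, then $\mc C(s)+s=1/(s-\Delta)^{-1}(a,a)$.

\begin{theorem}\label{infinite}
Suppose that $\mc C(s)\to0$ and $\mc C(s/2)/\mc C(s)\to1$ as $s\downarrow0$. Then, for every $\lambda\in\bb R$,
$$
\lim_{t\to\infty}\frac{\log\bb E[e^{\lambda Q_t}]}{t\,\mc C(1/t)}=\Phi(\omega).
$$
\end{theorem}

On $\bb Z^2$ we have $(s-\Delta)^{-1}(0,0)\sim(4\pi)^{-1}\log(1/s)$, so the theorem applies with $t\,\mc C(1/t)\sim4\pi t/\log t$. Absorption statistics of this kind were studied by macroscopic fluctuation theory in \cite{MVK,Mee}. Recurrence alone is not enough, since the limit on the line is a different function \cite{DG}.

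\section{Main Results for the Level-Two Functional}\label{framework}

\subsection{Settings}

Identify functions on $\Omega$ with $\bigotimes_{x\in V}\bb R^2$. Given two $2\times2$ matrices $P_a,P_b$ indexed by $\{0,1\}$, define
\begin{equation}\label{operator}
\mc L=\sum_ec_e(A_e-1).
\end{equation}
For $e\subset V$, the operator $A_e$ exchanges the two coordinates. For $e=\{x,s\}$ with $s\in\{a,b\}$, it is $P_s$ acting on the coordinate $x$.

Let $p_s$ be the Bernoulli law of mean $\rho_s$. With the choice
\begin{equation}\label{physical}
P_a(\sigma,\sigma')=p_a(\sigma')e^{\lambda(\sigma'-\sigma)},\qquad P_b(\sigma,\sigma')=p_b(\sigma'),
\end{equation}
we have $\bb E_\eta[e^{\lambda Q_t}]=(e^{t\mc L}1)(\eta)$. Both matrices are projections of rank one, and $\tr(P_aP_b)=1+\omega$.

\begin{lemma}\label{conjugation}
Let $\omega\notin\{-1,0\}$. Any two pairs of real rank-one projections with $\tr(P_aP_b)=1+\omega$ are conjugate by a single invertible matrix $S$. The corresponding operators \eqref{operator} are conjugate by $S^{\otimes V}$.
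\end{lemma}

\begin{proof}
Write $P_s=\mathbf u_s\mathbf w_s^{\top}$ with $\mathbf w_s\cdot\mathbf u_s=1$. Then $(\mathbf w_a\cdot\mathbf u_b)(\mathbf w_b\cdot\mathbf u_a)=1+\omega\neq0$. After rescaling $\mathbf u_b$ and $\mathbf w_b$, we may assume that $\mathbf w_a\cdot\mathbf u_b=1$. The matrix $(\mathbf w_s\cdot\mathbf u_{s'})$ has determinant $-\omega\ne0$, so $(\mathbf u_a,\mathbf u_b)$ is a basis. In this basis $P_a$ and $P_b$ depend only on $\omega$. Finally, $S^{\otimes V}$ commutes with the exchanges.
\end{proof}

\subsection{Normal forms and the tilt}

For $\omega\ne0$ we use one of two convenient pairs. In each case we also define a positive function $f_0$ and densities $(\rho_x)_{x\in V}$ in terms of the voltage.
\smallskip

\noindent\textbf{Case (N+)} Let $\omega=\sinh^2\theta$ with $\theta>0$, so that $\Phi(\omega)=\theta^2$. Put
$$
P_a(\sigma,\sigma')=\tfrac12e^{2\theta(\sigma'-\sigma)},\quad P_b(\sigma,\sigma')=\tfrac12,\quad
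f_0(\eta)=\exp\Big(2\theta\sum_{x\in V}(h(x)-1)\eta_x\Big),\quad\rho_x=\tfrac12 .
$$

\noindent\textbf{Case (N$-$)} Let $\omega=-\sin^2\theta$ with $0<\theta<\pi/2$, so that $\Phi(\omega)=-\theta^2$. For $x\in V\cup\{a,b\}$, put $\vartheta_x=\frac\pi4+\theta\big(h(x)-\frac12\big)$ and $\mathbf v_x=(\cos\vartheta_x,\sin\vartheta_x)^\top$. Put
$$
P_s=\mathbf v_s\mathbf v_s^\top,\qquad f_0=\bigotimes_{x\in V}\mathbf v_x,\qquad\rho_x=\sin^2\vartheta_x .
$$

In both cases $\tr(P_aP_b)=1+\omega$ and all entries of $P_a,P_b$ are positive. Hence $\mc L$ is irreducible, and we let $\mc I$ be its functional \eqref{leveltwo}. Let $\nu$ be the product Bernoulli measure with densities $\rho_x$. In case (N$-$), the matrix $\mc L$ is symmetric and $\nu=f_0^2$.

Put $Z=2$ in case (N+) and $Z=1/\sin^2\vartheta_a$ in case (N$-$). Then $Z\geq2$ depends only on $\omega$, and $1/Z\le\rho_x\le1-1/Z$. Define
$$
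\chi_x=\rho_x(1-\rho_x),\qquad\xi_x=\frac{\eta_x-\rho_x}{\sqrt{\chi_x}}\quad(x\in V),\qquad\xi_a=\xi_b=0 .
$$
For $e\subset V$, let $\eta^e$ be $\eta$ with the two coordinates exchanged. For $e=\{x,s\}$, let $\eta^e$ be $\eta$ with the coordinate $x$ flipped. Note that
\begin{equation}\label{ratio}
Z^{-2}\le\nu(\eta^e)/\nu(\eta)\le Z^2 .
\end{equation}
We write $\mu[g]$ for $\int g\,d\mu$, and set $\mc D_e(F)=\nu\big[(F(\eta^e)-F(\eta))^2\big]$.

\subsection{Bounds on the functional}

From now on, $K$ denotes a finite constant that depends only on $\omega$ and may change from line to line. We abbreviate $\Phi=\Phi(\omega)$.

\begin{theorem}\label{bounds}
In both cases \textup{(N+)} and \textup{(N$-$)}, the following hold on every network.
\begin{enumerate}
\item $\mc I(\nu)\le-\mc C\big(\Phi+\frac1{48}\min\{|\Phi|,\Phi^2\}\,\delta^2\big)$.
\item For every probability measure $\mu=F^2\nu$ with $F>0$,
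$$
\mc I(\mu)\ge-\mc C(\Phi+K\delta)+\frac1{4Z^2}\sum_ec_e\mc D_e(F).
$$
\end{enumerate}
\end{theorem}

\begin{remark}
Part (1) is a quantitative $\Gamma$-limsup bound, with $\nu$ as the recovery measure. Part (2) is the matching $\Gamma$-liminf bound. Together they show that the minimizer of $\mc I$ is close to $\nu$, in the sense that $\sum_ec_e\mc D_e(F)\le K\mc C\delta$.
\end{remark}

\section{Proof of Theorem \ref{bounds}: $\Gamma$-limsup part}\label{limsup}

\subsection{Case (N+)}

Here $\nu$ is uniform and $\xi_x=\pm1$ for $x\in V$. For $e=(x,y)$, put $\kappa_e=(1-\xi_x\xi_y)/2$. This equals $\mathbf 1\{\eta_x\ne\eta_y\}$ if $e\subset V$, and $1/2$ otherwise. Call the move $\eta\to\eta^e$ \emph{forward} if it carries a particle from $x$ to $y$. For $x=a$ this means a creation at $y$, and for $y=b$ it means a removal at $x$. The definition of $f_0$ gives, for every function $F$,
\begin{equation}\label{gauge}
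\frac{\mc L(f_0F)}{f_0}(\eta)=\sum_ec_e\kappa_e(\eta)\big(e^{\pm2\theta r_e}F(\eta^e)-F(\eta)\big),
\end{equation}
with the sign $+$ for forward moves and $-$ for their reversals.

Write an arbitrary positive function as $f=f_0e^\varphi$. Let $\nu_e$ be the uniform measure on the configurations that admit the forward move across $e$. The integral of $\kappa_e$ over these configurations with respect to $\nu$ is $1/4$. Pairing each forward move with its reversal, we get
$$
\nu\Big[\frac{\mc Lf}f\Big]=\sum_ec_e\,\nu_e\Big[\sinh^2\Big(\theta r_e+\frac{\varphi(\eta^e)-\varphi(\eta)}2\Big)\Big].
$$
Put $p(x)=\nu[\varphi\mid\eta_x=1]-\nu[\varphi\mid\eta_x=0]$ for $x\in V$, and $p(a)=p(b)=0$. Then $\nu_e[\varphi(\eta^e)-\varphi(\eta)]=\nabla_ep$. Let $g=h+p/(2\theta)$, so that $g(a)=0$ and $g(b)=1$. We use the convexity of $\sinh^2$, the bound $\sinh^2t\ge t^2+t^4/3$, and \eqref{pyth}:
$$
\nu\Big[\frac{\mc Lf}f\Big]\ge\sum_ec_e\sinh^2(\theta\nabla_eg)\ge\theta^2\mc C+\sum_ec_e\Big(\theta^2\big(\nabla_e(g-h)\big)^2+\frac{\theta^4}3(\nabla_eg)^4\Big).
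$$
For each edge, either $|\nabla_eg|\ge r_e/2$ or $|\nabla_e(g-h)|\ge r_e/2$. Since $r_e\le1$, the last bracket is at least $\min\{\theta^2/4,\theta^4/48\}\,r_e^4$. Now apply \eqref{jensen} and take the infimum over $f$. This proves (1).

\subsection{Case (N$-$)}

Let $\mathbf v_x^\perp=(-\sin\vartheta_x,\cos\vartheta_x)^\top$, so that $\mathbf v_x^\perp(\eta_x)/\mathbf v_x(\eta_x)=\xi_x$ for $x\in V$. For $e=(x,y)$ and $t_e=\theta r_e$, we have
$$
\mathbf v_y=\cos t_e\,\mathbf v_x+\sin t_e\,\mathbf v_x^\perp,\qquad\mathbf v_x=\cos t_e\,\mathbf v_y-\sin t_e\,\mathbf v_y^\perp .
$$
For $e\subset V$, it follows that $A_ef_0/f_0=(\cos t_e+\xi_x\sin t_e)(\cos t_e-\xi_y\sin t_e)$. The same formula holds for the edges at $a$ and $b$. Indeed, $\xi_a=\xi_b=0$, while $P_a\mathbf v_y=\cos t_e\,\mathbf v_a$ and $P_b\mathbf v_x=\cos t_e\,\mathbf v_b$. Therefore
\begin{equation}\label{potential}
\frac{(A_e-1)f_0}{f_0}=-\sin^2t_e+\sin t_e\cos t_e\,(\xi_x-\xi_y)-\sin^2t_e\;\xi_x\xi_y .
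\end{equation}
The last two terms have mean zero under $\nu$.

Since $\mc L$ is symmetric, the inequality of arithmetic and geometric means gives, for every $f>0$,
$$
\nu\Big[\frac{\mc Lf}f\Big]=\sum_{\eta,\eta'}f_0(\eta)^2\mc L(\eta,\eta')\frac{f(\eta')}{f(\eta)}\ge\sum_{\eta,\eta'}f_0(\eta)\mc L(\eta,\eta')f_0(\eta')=\nu\Big[\frac{\mc Lf_0}{f_0}\Big].
$$
Hence
\begin{equation}\label{recovery}
\mc I(\nu)=\sum_ec_e\sin^2(\theta r_e).
\end{equation}
For $0\le t\le\pi/2$ we have $\sin^2t\le t^2-t^4/3+2t^6/45\le t^2-t^4/5$. Together with \eqref{jensen}, this proves (1).\qed

\section{Proof of Theorem \ref{bounds}: $\Gamma$-liminf part}\label{liminf}

Throughout this section, $\mu=F^2\nu$ is a probability measure with $F>0$.

\subsection{Testing with the tilt}

\begin{lemma}\label{testing}
In both cases,
$$
-\mc I(\mu)\le\mc C(\Phi+K\delta)-\theta^2\sum_{e=(x,y)}c_er_e^2\,\mu[\xi_x\xi_y]-\frac1{2Z^2}\sum_ec_e\mc D_e(F).
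$$
\end{lemma}

\begin{proof}
The choice $f=f_0F$ in \eqref{leveltwo} gives $-\mc I(\mu)\le\nu[F\,\mc L(f_0F)/f_0]$.

In case (N+), insert \eqref{gauge} and symmetrize under $\eta\mapsto\eta^e$. The right side becomes
$$
\sum_ec_e\Big(\big(\cosh(2\theta r_e)-1\big)\mu[\kappa_e]-\tfrac12\cosh(2\theta r_e)\,\nu\big[\kappa_e(F(\eta^e)-F(\eta))^2\big]\Big).
$$
Since $\kappa_e\ge1/2$ whenever $\eta^e\ne\eta$, this is at most
$$
\sum_ec_e\Big(\sinh^2(\theta r_e)\,\mu[1-\xi_x\xi_y]-\tfrac14\mc D_e(F)\Big).
$$
The claim follows from $|\sinh^2(\theta r_e)-\theta^2r_e^2|\le Kr_e^3$.

In case (N$-$), the symmetry of $\mc L$ gives
$$
\nu\Big[F\,\frac{\mc L(f_0F)}{f_0}\Big]=\mu\Big[\frac{\mc Lf_0}{f_0}\Big]-\frac12\sum_ec_e\sum_\eta A_e(\eta,\eta^e)f_0(\eta)f_0(\eta^e)\big(F(\eta^e)-F(\eta)\big)^2 .
$$
Here $A_e(\eta,\eta^e)\ge1/Z$, and $f_0(\eta)f_0(\eta^e)\ge\nu(\eta)/Z$ by \eqref{ratio}. This produces the last term of the claim. In \eqref{potential}, replace $\sin^2t_e$ by $\theta^2r_e^2$ and $\sin t_e\cos t_e$ by $\theta r_e$. As $|\xi_x|\le\sqrt Z$, the total error is at most $K\sum_ec_er_e^3=K\mc C\delta$. The linear terms then cancel by \eqref{voltage}:
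\[
\sum_{e=(x,y)}c_er_e(\xi_x-\xi_y)=\sum_{x\in V}\xi_x\sum_yc_{xy}\big(h(y)-h(x)\big)=0 .\qedhere
\]
\end{proof}

\subsection{Current lines}

A \emph{current line} is a path $a=x_0,x_1,\dots,x_n,x_{n+1}=b$ along which $h$ is strictly increasing. Since $c_{ab}=0$, we have $n\ge1$. Choose a random line $\mathbf x$ as follows. Start at $a$, and move from $x$ to a neighbour $y$ with $h(y)>h(x)$, with probability proportional to $c_{xy}(h(y)-h(x))$.

The total current leaving $a$ is $\mc C$. By \eqref{voltage}, the currents entering and leaving each $x\in V$ are equal. Induction over the vertices, in increasing order of voltage, shows that the path ends at $b$ and that
\begin{equation}\label{paths}
\mathbf P(e\in\mathbf x)=c_er_e/\mc C\quad\text{for every edge }e .
\end{equation}

\subsection{An estimate along one line}

Fix a current line. We write $\xi_k,\rho_k,\chi_k$ for the quantities at $x_k$, and $r_k,\mc D_k$ for those of the edge $e_k=(x_k,x_{k+1})$.

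\begin{lemma}\label{line}
For every $\varepsilon>0$ there is a finite constant $K_\varepsilon$, depending only on $\varepsilon$ and $\omega$, such that on every current line
$$
-\sum_{k=1}^{n-1}r_k\,\mu[\xi_k\xi_{k+1}]\le\varepsilon\sum_{k=1}^n\frac{\mc D_k(F)}{r_k}+K_\varepsilon\sum_{k=1}^nr_k^2 .
$$
\end{lemma}

\begin{proof}
Put $\zeta_k=\xi_k/\sqrt{\chi_k}$. It equals $1/\rho_k$ if $x_k$ is occupied and $-1/(1-\rho_k)$ otherwise, so $|\zeta_k|\le Z$. For $1\leq k<n$ define
$$
m_k=r_k\sqrt{\chi_k\chi_{k+1}},\qquad\alpha_k=\rho_k-\rho_{k+1},\qquad w_k=\zeta_k-\zeta_{k+1}+\alpha_k\zeta_k\zeta_{k+1}.
$$
For $k=n$ put $m_n=r_n\chi_n$, $\alpha_n=0$ and $w_n=\zeta_n$. Then
\begin{equation}\label{sizes}
r_k/(2Z)\le m_k\le r_k,\qquad|\alpha_k|\le2r_k .
\end{equation}

\emph{Step 1: integration by parts.} For $k<n$, the function $w_k$ vanishes when the occupations of $x_k$ and $x_{k+1}$ agree. It equals $1/(\rho_k(1-\rho_{k+1}))$ when they are $(1,0)$, and $-1/((1-\rho_k)\rho_{k+1})$ when they are $(0,1)$. Thus, for every $k\le n$, we have $|w_k|\le Z^2$, and $w_k(\eta)\nu(\eta)$ changes sign under $\eta\mapsto\eta^{e_k}$. If $Y$ is invariant under this map, then
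$$
\mu[w_kY]=\tfrac12\,\nu\big[w_kY\,\big(F(\eta)^2-F(\eta^{e_k})^2\big)\big].
$$
By \eqref{ratio}, $\nu[Y^2(F(\eta)+F(\eta^{e_k}))^2]\le4Z^2\mu[Y^2]$. The Cauchy--Schwarz inequality now gives
\begin{equation}\label{ibp}
|\mu[w_kY]|\le Z^3\sqrt{\mc D_k(F)\,\mu[Y^2]}\le\varepsilon\,\frac{\mc D_k(F)}{r_k}+\frac{Z^6}{4\varepsilon}\,r_k\,\mu[Y^2].
\end{equation}

\emph{Step 2: a damped running sum.} Let $M>0$, to be chosen below. Put $Y_1=0$ and define recursively
$$
\widetilde Y_k=Y_k+\zeta_k(m_k-\alpha_kY_k)\quad(k\le n),\qquad Y_{k+1}=\frac{\widetilde Y_k}{1+Mm_{k+1}}\quad(k<n).
$$
The function $Y_k$ depends only on the occupations of $x_1,\dots,x_{k-1}$, so \eqref{ibp} applies to it. For $k<n$,
$$
w_kY_k=\zeta_kY_k-\zeta_{k+1}(\widetilde Y_k-m_k\zeta_k)=\zeta_kY_k-(1+Mm_{k+1})\zeta_{k+1}Y_{k+1}+r_k\xi_k\xi_{k+1}.
$$
Summing over $k<n$ and adding $w_nY_n=\zeta_nY_n$, we obtain the identity
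\begin{equation}\label{identity}
-\sum_{k=1}^{n-1}r_k\xi_k\xi_{k+1}=-\sum_{k=1}^nw_kY_k-M\sum_{k=1}^nm_k\zeta_kY_k .
\end{equation}

\emph{Step 3: the last sum is almost positive.} Expand the square of $\widetilde Y_k$. By \eqref{sizes} and $r_k\le1$,
$$
\widetilde Y_k^2\le Y_k^2+2m_k\zeta_kY_k+12Z^2r_kY_k^2+2Z^2r_k^2 .
$$
On the other hand, $\widetilde Y_k^2\ge(1+2Mm_{k+1})Y_{k+1}^2$ for $k<n$. Since $Y_1=0$, this gives $\sum_{k=1}^n\widetilde Y_k^2\ge\sum_{k=1}^n(1+2Mm_k)Y_k^2$. Comparing the two bounds, we find
\begin{equation}\label{energy}
\sum_{k=1}^nm_k\zeta_kY_k\ge\Big(\frac M{2Z}-6Z^2\Big)\sum_{k=1}^nr_kY_k^2-Z^2\sum_{k=1}^nr_k^2 .
\end{equation}

Choose $M$ so large that $M(M/(2Z)-6Z^2)\ge Z^6/(4\varepsilon)$. Integrate \eqref{identity} against $\mu$, and apply \eqref{ibp} and \eqref{energy}. The sum $\sum_kr_k\mu[Y_k^2]$ appears with a nonpositive coefficient, and the lemma follows with $K_\varepsilon=MZ^2$.
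\end{proof}

\begin{proof}[Proof of Theorem \ref{bounds}\,\textup{(2)}]
Average Lemma \ref{line} over the random line using \eqref{paths}, and recall that $\xi_a=\xi_b=0$. After multiplying by $\mc C$, we get
$$
-\sum_{e=(x,y)}c_er_e^2\,\mu[\xi_x\xi_y]\le\varepsilon\sum_ec_e\mc D_e(F)+K_\varepsilon\,\mc C\delta .
$$
Insert this into Lemma \ref{testing} with $\varepsilon=1/(4Z^2\theta^2)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

\begin{proof}[Proof of Proposition \ref{exist}]
Let $\mc L$ be given by \eqref{physical}, and let $\psi$ be the largest real part of its eigenvalues. The nonnegative matrix $e^{t\mc L}$ has spectral radius $e^{t\psi}$. The spectral radius lies between the smallest and the largest row sum, and the row sums are the numbers $\bb E_\eta[e^{\lambda Q_t}]$.

Run two copies of the process with the same clocks and the same Bernoulli variables. Each initial value is overwritten at most once, so the two currents differ by at most $|V|$. Hence the logarithms of the row sums differ by at most $|\lambda||V|$. This proves the inequality with $\psi$ in place of $\Psi(\omega)$.

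Define $\Psi(\omega)$ as the value of $\psi$ for $\rho_a=1$, $\rho_b=0$ and $e^\lambda=1+\omega$. By Lemma \ref{conjugation}, $\psi=\Psi(\omega)$ for all parameters with $\omega\ne0$. These parameters are dense and $\psi$ is continuous, so the equality also holds when $\omega=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $\omega=0$ all terms vanish. For $\omega\ne0$, Lemma \ref{conjugation} shows that $\Psi(\omega)$ is the principal eigenvalue of the normal form. By Lemma \ref{dv}, $\Psi(\omega)=-\min\mc I$, and the minimum is attained at a strictly positive measure. The lower bound is now Theorem \ref{bounds}\,(1), and the upper bound is Theorem \ref{bounds}\,(2).
\end{proof}

\section{Preliminary for the cumulants}

Let $\mc S$ be the class of functions $\omega\mapsto\int_{[0,1]}k(\omega,T)\,\tau(dT)$, where $\tau$ is a finite measure. They are analytic on $\bb C\setminus(-\infty,-1]$. Their Taylor coefficients at $0$ determine the moments of $\tau$, and therefore $\tau$ itself.

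\begin{lemma}\label{closed}
Suppose that a sequence in $\mc S$ converges pointwise on a nonempty open subinterval of $(-1,\infty)$. Then its measures converge weakly, and the sequence converges locally uniformly on $\bb C\setminus(-\infty,-1]$ to an element of $\mc S$.
\end{lemma}

\begin{proof}
For $\omega_0\ne0$ in the interval, $k(\omega_0,\cdot)$ is continuous and has no zero on $[0,1]$. Hence the total masses are bounded. Two weak limit points define analytic functions that agree on the interval, so they coincide. Locally uniform convergence follows from the joint continuity of $k$.
\end{proof}

A law on $\{0,1\}^m$ is \emph{strongly Rayleigh} if its generating polynomial has no zero at which all variables have positive imaginary part. Point masses have this property. We use two facts from \cite{BBL}. First, the property is preserved when two given coordinates are exchanged with a given probability, independently of the configuration \cite[Theorem 4.20]{BBL}. Second, under such a law, the sum of any set of coordinates is distributed as a sum of independent Bernoulli variables.

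\begin{lemma}\label{bernoulli}
Let $\rho_a=1$ and $\rho_b=0$, and start from the empty configuration. Then $\omega\mapsto\log\bb E[(1+\omega)^{Q_t}]$ belongs to $\mc S$. This remains true if $b$ has no edges.
\end{lemma}

\begin{proof}
By the Lie product formula, $e^{t\mc L}$ is the limit as $m\to\infty$ of
$$
\Big[\prod_e\Big(1+\frac{tc_e}m(A_e-1)\Big)\Big]^m .
$$
For large $m$, this describes a finite sequence of steps, each of which updates a given edge $e$ with probability $tc_e/m$. Realize each update of a reservoir edge as an exchange with an auxiliary site used only in that step. The site is initially occupied for $a$ and empty for $b$.

The final law on the enlarged set of sites is strongly Rayleigh. The current is the number of auxiliary sites of $a$ that end up empty. It is therefore distributed as a sum of independent Bernoulli variables, with means $T_i$ say. The logarithm of its generating function is $\sum_i\log(1+\omega T_i)=\sum_iT_i\,k(\omega,T_i)$, which belongs to $\mc S$. Let $m\to\infty$ and apply Lemma \ref{closed}.
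\end{proof}

\section{Proof of Theorem \ref{equivalence}}

\begin{proof}[Proof of Proposition \ref{representation}]
Proposition \ref{exist} and Lemmas \ref{closed} and \ref{bernoulli} show that $\Psi\in\mc S$. By Theorem \ref{main}, the function $\Psi-\mc C\Phi$ has a minimum at $0$. So the total mass of the measure is $\Psi'(0)=\mc C$.

Write $\Psi/\mc C=\omega-\frac12\omega^2\int T\,d\tau+O(\omega^3)$ and substitute $\omega=e^\lambda-1$. This gives $\Fano=1-\int T\,d\tau$. Since $\Phi=\omega-\omega^2/3+O(\omega^3)$, we get
$$
\Psi/\mc C-\Phi=\tfrac12\big(\Fano-\tfrac13\big)\omega^2+O(\omega^3).
$$
For $\omega=-\sin^2\theta$, \eqref{recovery} and \eqref{jensen} bound the left side from below by $\theta^4\delta^2/3+O(\theta^6)$. Divide by $\theta^4$ and let $\theta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equivalence}]
By Theorem \ref{main}, (1) implies that $\Psi_N/\mc C_N\to\Phi$ on $(-1,\infty)$. Lemma \ref{closed} then gives (3) and (4). Clearly (3) implies (2), and (2) implies (1) by the lower bound in Theorem \ref{main}. By Proposition \ref{representation}, (4) implies (5) and (5) implies (1).

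Assume (3). If $q_N\to q$, then $\liminf J_N(q_N)\ge\lambda q-\Phi(\omega(\lambda))$ for every $\lambda$, so $\liminf J_N(q_N)\ge J(q)$. Since $J_N\le J$, constant sequences are recovery sequences. This proves (6).

Assume (6), and choose $\lambda$ with $\omega(\lambda)\ne0$. The numbers
$$
q_N=\frac{\psi_N'(\lambda)}{\mc C_N}=\omega'(\lambda)\int\frac{\tau_N(dT)}{1+\omega T}
$$
are bounded. By convexity, $\psi_N(\lambda)/\mc C_N=\lambda q_N-J_N(q_N)$. Along any subsequence with $q_N\to q$, the upper limit of this quantity is at most $\lambda q-J(q)\le\Phi(\omega)$. Since also $\psi_N(\lambda)/\mc C_N\ge\Phi(\omega)$, we obtain (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{ldp}]
By Proposition \ref{exist} and Theorem \ref{main},
$$
(t_N\mc C_N)^{-1}\log\bb E[e^{\lambda Q_{t_N}}]\to\Phi(\omega(\lambda))\quad\text{for all }\lambda\in\bb R .
$$
The limit is finite and differentiable on $\bb R$, so the G\"artner--Ellis theorem applies.
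\end{proof}

\section{Proof of Theorem \ref{infinite}}

\subsection{Reduction to finite graphs}

Place a distinct label on each site other than $a$. The exchanges move the labels together with their values. An edge at $a$ resamples the value of the label at its endpoint. Let $R_t$ be the number of labels resampled at least once during $[0,t]$. Each such label contributes its final value minus its initial value to $Q_t$. Conditioning on the clocks and using \eqref{omega}, we obtain, as in \cite{DG},
$$
\bb E[e^{\lambda Q_t}]=\bb E[(1+\omega)^{R_t}].
$$

Let $G_n$ be the ball of radius $n$ around $a$, and define $R_t^n$ and $\mc C_n(s)$ on $G_n$. The variable $R_t$ is determined by finitely many backward trajectories of labels, each of which is finite. So $R_t^n\to R_t$ almost surely. All these variables are bounded by the Poisson number of rings at $a$, hence their generating functions converge. Lemmas \ref{closed} and \ref{bernoulli} show that $\omega\mapsto\log\bb E[(1+\omega)^{R_t}]$ belongs to $\mc S$. By Lemma \ref{closed}, it is enough to prove the theorem for $-1<\omega<0$.

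We also have $\mc C_n(s)\to\mc C(s)$. One inequality follows by restricting test functions to $G_n$. The other follows from Fatou's lemma, applied to a pointwise limit of the minimizers.

\subsection{The resolvent network}

Add a vertex $b$ to $G_n$, joined to every $x\ne a$ with conductance $s$. This network has effective conductance $\mc C_n(s)$. Its voltage is $h=1-u$, where $u$ solves the resolvent equation
$$
(s-\Delta)u=0\ \text{ on }G_n\setminus\{a\},\qquad u(a)=1 .
$$
Put $d_n(s)=2(\mc C_n(s)-\mc C_n(s/2))$. Using $u$ as a test function for $\mc C_n(s/2)$ gives
\begin{equation}\label{mass}
s\sum_{x\ne a}u(x)^2\le d_n(s).
\end{equation}
By \eqref{paths}, every edge of $G_n$ has $r_e\le\mc C_n(s)$. The edge $(x,b)$ has voltage drop $u(x)\le1$. Hence the mean voltage drop of this network satisfies
\begin{equation}\label{resolventdelta}
\mc C_n(s)\,\delta\le\mc C_n(s)^2+d_n(s).
\end{equation}

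Let $Q_t^s$ be the current in this network for $\rho_a=1$ and $\rho_b=0$, starting from the empty configuration. We allow $s=0$, in which case $Q_t^0=R_t^n$. For the matrices \eqref{physical} with these densities and $e^\lambda=1+\omega$, we have $\bb E[(1+\omega)^{Q_t^s}]=\tr(P_b^{\otimes V}e^{t\mc L})$. This trace is invariant under the conjugation of Lemma \ref{conjugation}. Therefore, for $\omega=-\sin^2\theta$,
\begin{equation}\label{hermitian}
\bb E[(1+\omega)^{Q_t^s}]=\langle g,e^{t\mc L_s}g\rangle,\qquad g=\mathbf v_b^{\otimes V},
\end{equation}
where $\mc L_s$ is the symmetric operator of case (N$-$) and $g$ is a unit vector.

\subsection{Lower bound}

Build $f_0$ and $\nu$ from the resolvent network with $s=1/t$. Put $W=\mc L_0f_0/f_0$. The operator $F\mapsto\mc L_0(f_0F)/f_0-WF$ is a Markov generator, reversible for $\nu$. Write \eqref{hermitian}, for $\mc L_0$, as a Feynman--Kac expectation over this stationary chain. Jensen's inequality gives
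$$
\log\bb E[(1+\omega)^{R_t^n}]\ge t\,\nu[W]+2\,\nu[\log(g/f_0)].
$$
By \eqref{potential}, $\nu[W]\ge-\theta^2\mc C_n(1/t)$. The last term is minus the relative entropy of $\nu$ with respect to the product measure $g^2$. Since $|\rho_x-\sin^2\vartheta_b|\le\theta u(x)$, this entropy is at most $K\sum_xu(x)^2$, which is at most $Kt\,d_n(1/t)$ by \eqref{mass}. Let $n\to\infty$ and then $t\to\infty$. The hypothesis on $\mc C(s)$ yields
$$
\liminf_{t\to\infty}\frac{\log\bb E[(1+\omega)^{R_t}]}{t\,\mc C(1/t)}\ge\Phi(\omega).
$$

\subsection{Upper bound}

Fix $\varepsilon>0$ and $z\in(0,1)$, and take $s=\varepsilon/t$. The edges at $b$ all ring at the same rate. We may therefore attach their clocks to the labels, independently of the other clocks. The current $Q_t^s$ counts the changes of value from $0$ to $1$. A label that is never resampled by $a$ contributes nothing. Any other label contributes at most one plus the number of rings of its own clock. Given the other clocks, $Q_t^s$ is thus at most $R_t^n$ plus a Poisson variable of mean $\varepsilon R_t^n$.

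We combine this with \eqref{hermitian}, Theorem \ref{main} and \eqref{resolventdelta}. Writing $\Psi$ for the function of the resolvent network, we get
\begin{align*}
\log\bb E\big[(ze^{\varepsilon(z-1)})^{R_t^n}\big]&\le\log\bb E[z^{Q_t^s}]\le t\,\Psi(z-1)\\
&\le t\Big(\mc C_n(s)\Phi(z-1)+K(z-1)\big(\mc C_n(s)^2+d_n(s)\big)\Big),
\end{align*}
where $K(z-1)$ is the constant of Theorem \ref{main} at $\omega=z-1$. Since $\mc C(s)$ is monotone, the hypothesis implies that $\mc C(\varepsilon/t)/\mc C(1/t)\to1$. Letting $n\to\infty$ and then $t\to\infty$, we obtain
$$
\limsup_{t\to\infty}\frac{\log\bb E[(ze^{\varepsilon(z-1)})^{R_t}]}{t\,\mc C(1/t)}\le\Phi(z-1).
$$
Given $\omega\in(-1,0)$, choose $z$ with $ze^{\varepsilon(z-1)}=1+\omega$. Then $z\to1+\omega$ as $\varepsilon\to0$, and the theorem follows.\qed

\section{Proof of Proposition \ref{examples}}\label{proofexamples}

\begin{proof}[Proof of \textup{(1)}]
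By \eqref{paths}, $r_e\le\mc C$ for every edge, so $\delta\le\mc C$. If $a$ has a single edge, that edge has $r_e=\mc C$ and contributes $\mc C^2$ to $\delta$. The resistance between opposite corners of the box is of order $N$ for $d=1$, of order $\log N$ for $d=2$, and bounded for $d\ge3$ \cite[Chapter 2]{LP}.
\end{proof}

\begin{proof}[Proof of \textup{(2)}]
We show that $\max_er_e\to0$. Extend $h_N$ to $\bb Z^d$ by repeated reflection in the hyperplanes $x_i=\frac12$ and $x_i=N+\frac12$. The extension is harmonic outside the images of the contacts. The images of $A_N$ and of $B_N$ are at distance at least $\operatorname{dist}(A_N,B_N)$ from each other.

Suppose that, along a subsequence, some edge has a drop of at least $\varepsilon>0$. Translate this edge to the origin and extract a pointwise limit. We obtain a nonconstant function $h_\infty:\bb Z^d\to[0,1]$ that is harmonic outside a set $H$. At most one contact survives in the limit, so $h_\infty$ is constant on $H$. If $H$ is empty, this contradicts the Liouville property of $\bb Z^d$.

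Otherwise, since $\ell_N\to\infty$, the set $H$ contains a $(d-1)$-dimensional orthant. Simple random walk started at its vertex returns infinitely often to the hyperplane of the orthant. By symmetry, each return lies in the orthant with probability at least $2^{1-d}$. So the walk visits $H$ infinitely often with positive probability. As a function of the starting point, this probability is bounded and harmonic, hence constant. By L\'evy's zero-one law it equals $1$. Optional stopping now shows that $h_\infty$ is constant, a contradiction.
\end{proof}

\begin{proof}[Proof of \textup{(3)}]
On any network, let $g(a)=0$, $g(b)=1$ and $m=\max_e|\nabla_eg|$. If $r_e>2m$, then $r_e^3\le r_e^2\le4(\nabla_e(h-g))^2$. The other edges contribute at most $2m$ to $\delta$. By \eqref{pyth},
\begin{equation}\label{criterion}
\delta\le2m+4\big(\mc E(g)/\mc C-1\big).
\end{equation}

Let $\mc C_\infty>0$ be the infimum of $\int_U|\nabla g|^2$ over $g\in H^1(U)$ with $g=0$ on $A$ and $g=1$ on $B$. Since all boundaries are Lipschitz, the infimum may be taken over smooth functions on $\bb R^d$ with these values.

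Interpolate $h_N$ affinely on the standard triangulation of the lattice. On each compact subset of $U$, the interpolation has energy at most $N^{2-d}\mc C_N$ for large $N$. Weak compactness in $H^1_{\rm loc}(U)$ and lower semicontinuity give $\liminf N^{2-d}\mc C_N\ge\mc C_\infty$.

For a smooth admissible $g$, we have $m=O(1/N)$ and $\limsup N^{2-d}\mc E(g)\le\int_U|\nabla g|^2$. Hence \eqref{criterion} gives
$$
\limsup_{N\to\infty}\delta_N\le4\Big(\mc C_\infty^{-1}\int_U|\nabla g|^2-1\Big),
$$
and the right side can be made arbitrarily small.
\end{proof}

\appendix

\section{The Donsker--Varadhan Formula}

We include the finite-dimensional case of the formula of \cite{DV}.

\begin{lemma}\label{dv}
Let $\mc L$ be an irreducible matrix with nonnegative off-diagonal entries and principal eigenvalue $\psi$. Then $\psi=-\min\mc I$, and the minimum is attained at a strictly positive probability measure.
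\end{lemma}

\begin{proof}
Let $R$ and $\Lambda$ be positive right and left eigenvectors, normalized so that $\mu_*=\Lambda R$ is a probability measure. The choice $f=R$ in \eqref{leveltwo} gives $\mc I(\mu)\ge-\psi$ for every $\mu$.

The operator $\mc Mg=\mc L(Rg)/R-\psi g$ is a Markov generator with invariant measure $\mu_*$. Since $\log x\le x-1$, we have $\mc Mg/g\ge\mc M\log g$ for $g>0$. Writing $f=Rg$, we obtain $\mu_*[\mc Lf/f]=\psi+\mu_*[\mc Mg/g]\ge\psi$. Thus $\mc I(\mu_*)=-\psi$.
\end{proof}

\end{document}
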